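\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Bx}{{\rm Box}}
\newcommand{\QPB}{{\rm QPB}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ncal}{{\cal N}}
\newcommand{\Ucal}{{\cal U}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Complete Set of Extended Triangle Inequalities\\
for Box-Constrained Quadratic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\QPB_n$ be the convex hull of the points $(x,xx^T)$ with $x\in[0,1]^n$. The positive semidefinite (PSD), reformulation-linearization (RLT) and triangle (TRI) constraints leave a gap for $n=3$, which Anstreicher and Puges narrowed using extended triangle inequalities and second-order cone constraints. We close this gap. We prove that $\QPB_3$ is described in the original variables by the PSD, RLT and TRI constraints together with a single five-parameter family of inequalities and its symmetric copies. The family amounts to the copositivity of 24 explicit $5\times5$ matrices. We determine all extreme rays of the cone of valid inequalities, and we represent $\QPB_3$ exactly using three $5\times 5$ PSD constraints and ten additional variables. Finally we prove that $n=3$ is the last case with such a representation: for $n\ge4$ no semidefinite relaxation of finite size is exact, even for tridiagonal objectives.

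\medskip\noindent
{\bf Keywords:} triangle inequalities, box-constrained quadratic programming, copositive matrices, semidefinite representability.

\medskip\noindent
{\bf Mathematics Subject Classification:} 90C20, 90C22, 90C26.
\end{abstract}

\section{Introduction}

The subject of this paper is the convex set that underlies the problem
\[
{\rm BoxQP:}\qquad \min\{x^TQx+c^Tx : x\in\Bx_n\},
\]
where $\Bx_n=[0,1]^n$ and $Q$ is an arbitrary symmetric matrix. Define
\[
\QPB_n=\Co\{(x,xx^T):x\in\Bx_n\},\qquad
Y(x,X)=\begin{pmatrix}1&x^T\\x&X\end{pmatrix}.
\]
The value of BoxQP is the minimum of the linear function $Q\bullet X+c^Tx$ over $\QPB_n$. A description of $\QPB_n$ therefore turns every instance into a convex problem, and a description of $\QPB_3$ supplies cuts for every triple of variables in a larger instance.

Three classes of constraints on $\QPB_n$ are standard. The PSD constraint is $Y(x,X)\succeq0$. The RLT constraints are
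\[
X_{ii}\le x_i,\qquad \max\{0,\,x_i+x_j-1\}\le X_{ij}\le\min\{x_i,x_j\}\quad(i\ne j),
\]
and the triangle (TRI) inequalities \cite{Padberg} are
\[
X_{ij}+X_{im}\le x_i+X_{jm},\qquad x_i+x_j+x_m\le X_{ij}+X_{im}+X_{jm}+1
\]
for distinct $i,j,m$. Anstreicher and Burer \cite{AB} proved that PSD+RLT describes $\QPB_2$. They also represented $\QPB_3$ by triangulating the cube and using one doubly nonnegative $4\times4$ matrix variable per simplex. This disjunctive formulation does not reveal which inequalities in $(x,X)$ are needed. Burer and Letchford \cite{BL} showed that PSD+RLT+TRI is not enough.

Anstreicher and Puges \cite{AP} extracted 96 further valid inequalities from the disjunctive formulation, called ETRI1, ETRI2 and ETRI3, and strengthened them to second-order cone (SOC) constraints. In their computations the worst normalized gap for $n=3$ drops from $0.0188$ to $0.0086$. Khajavirad \cite{Kh} introduced relaxations that multiply PSD constraints by RLT factors, and lists an algebraic description of $\QPB_3$ in the original variables as an open question. For submodular objectives, Burer, Natarajan and Willemsen \cite{BNW} proved that PSD+RLT is exact when $n\le3$, while Zhang and Wang \cite{ZW} proved that PSD with finitely many linear cuts is never exact when $n\ge4$.

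Our aim is to determine all valid inequalities for $\QPB_3$. We do so by studying the zeros of nonnegative quadratics, a viewpoint also used in \cite{ZOY} for a related set with two variables. Section~\ref{sec:family} describes a family of \emph{parametric triangle} (PTRI) inequalities that contains all of the ETRI inequalities. In Section~\ref{sec:complete} we prove the main result, that PSD+RLT+TRI+PTRI is exactly $\QPB_3$. This answers the question in \cite{Kh}, and it leads to the full list of extreme valid inequalities. In Section~\ref{sec:conic} we replace the PTRI inequalities by three small PSD constraints, and show that the relaxations of \cite{AP} and \cite{Kh} are not exact for $n=3$, even when combined. In Section~\ref{sec:large} we prove that $\QPB_n$ has no semidefinite representation for any $n\ge4$. For $n\ge5$ this follows from the theorem of Bodirsky, Kummer and Thom \cite{BKT} on copositive matrices; the case $n=4$ and the restriction to tridiagonal objectives are what we add.

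\medskip\noindent{\bf Notation:} We write $A\bullet B=\tr(AB)$, $e$ for the vector of ones and $e_i$ for a unit vector. A \emph{quadratic} is a polynomial $q$ of degree at most two. Its linearization $\hat q(x,X)$ is obtained by replacing $x_ix_j$ with $X_{ij}$. The cone of quadratics that are nonnegative on $\Bx_3$ is $\Ncal$, so the valid inequalities for $\QPB_3$ are $\hat q\ge0$, $q\in\Ncal$. The set of zeros of $q$ in $\Bx_3$ is $Z(q)$. A number is \emph{fractional} if it lies in $(0,1)$. \emph{Switching} $x_i$ means replacing it with $1-x_i$, and a \emph{symmetry} is a composition of switchings and permutations. The \emph{facet functions} are $x_i$ and $1-x_i$. The RLT constraints linearize products of two distinct facet functions, which we call RLT functions. The TRI functions are the four switchings of
\[
\tau=1-x_1-x_2-x_3+x_1x_2+x_1x_3+x_2x_3=x_1x_2x_3+(1-x_1)(1-x_2)(1-x_3).
\]

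\section{Parametric triangle inequalities}\label{sec:family}

In this section we introduce the inequalities that complete the description. For $\theta=(h,d_1,d_2,d_3,k)\ge0$ let
\[
L=h-d_1x_1-d_2x_2+d_3x_3,\qquad D=d_1+d_2-h,
\]
and define
\begin{equation}\label{eq:g}
g_\theta=L^2+2kd_3\,x_3(1-x_1-x_2)+k(2D+k)\,x_1x_2 .
\end{equation}
We do not claim this formula as new. We recall it, along with its validity and its use against relaxations like those of \cite{Kh}, from informal unpublished material for which we cannot give a reference. Our contribution is the proof that no other inequality is needed.

Expanding the right-hand side verifies the identity
\begin{equation}\label{eq:cert}
\begin{split}
g_\theta={}&(L-kx_1x_2)^2+2kd_3(1-x_1)(1-x_2)x_3+2kd_1\,x_1(1-x_1)x_2\\
&+(2kd_2+k^2)\,x_1x_2(1-x_2)+k^2x_1(1-x_1)x_2^2 ,
\end{split}
\end{equation}
so $g_\theta\in\Ncal$. The PTRI inequalities are $\hat g_\theta\ge0$, $\theta\ge0$, and their images under symmetries. Table~\ref{tab:members} shows that they include the three types of inequalities in \cite{AP}.

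\begin{table}[ht]
\begin{center}
\caption{Some PTRI inequalities}\label{tab:members}
\vspace{.2cm}
\small
\begin{tabular}{l|c|l}
&$\theta$&$\hat g_\theta$\\ \hline
ETRI1&$(0,0,0,1,1)$&$2x_3+X_{33}+X_{12}-2X_{13}-2X_{23}$\\
ETRI2&$(0,0,0,2,1)$&$4x_3+4X_{33}+X_{12}-4X_{13}-4X_{23}$\\
ETRI3&$(0,1,0,2,1)$&$4x_3+X_{11}+4X_{33}+3X_{12}-8X_{13}-4X_{23}$\\ \hline
Lemma \ref{lem:gap}&$(1,2,2,5,1)$&$1-4x_1-4x_2+20x_3+4X_{11}+4X_{22}+25X_{33}$\\
&&$\quad{}+15X_{12}-30X_{13}-30X_{23}$
\end{tabular}
\end{center}
\end{table}

The function $g_\theta$ is also quadratic in $\theta$. Indeed $\hat g_\theta(x,X)=\theta^TH(x,X)\theta$, where
\[
H(x,X)=\begin{pmatrix}
1&-x_1&-x_2&x_3&-X_{12}\\
-x_1&X_{11}&X_{12}&-X_{13}&X_{12}\\
-x_2&X_{12}&X_{22}&-X_{23}&X_{12}\\
x_3&-X_{13}&-X_{23}&X_{33}&x_3-X_{13}-X_{23}\\
-X_{12}&X_{12}&X_{12}&x_3-X_{13}-X_{23}&X_{12}
\end{pmatrix}.
\]
Thus $\hat g_\theta\ge0$ for all $\theta\ge0$ exactly when $H(x,X)$ is copositive. Exchanging $x_1$ and $x_2$ only exchanges $d_1$ and $d_2$, so the 48 symmetries give 24 copositivity conditions, one for each switching and each choice of the variable that plays the role of $x_3$.

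The strength of these inequalities comes from their behavior on five edges of the cube, where $g_\theta$ is a perfect square:
\begin{equation}\label{eq:edges}
\begin{aligned}
g_\theta(t,0,0)&=(d_1t-h)^2,& g_\theta(1,0,t)&=(d_3t-d_1+h)^2,\\
g_\theta(0,t,0)&=(d_2t-h)^2,& g_\theta(0,1,t)&=(d_3t-d_2+h)^2,\\
&& g_\theta(1,1,t)&=(d_3t-D-k)^2.
\end{aligned}
\end{equation}
Let
\[
\Theta=\{\theta\ge0: h\le d_1,\ h\le d_2,\ D+k\le d_3\}.
\]
For $\theta\in\Theta$ each square in \eqref{eq:edges} vanishes for some $t\in[0,1]$, and for $\theta$ in the interior of $\Theta$ these five zeros are fractional. We next show that the five edges essentially determine $g_\theta$. We use the fact that a quadratic with no square terms is determined by its values at the vertices $v$ of the cube, and that these values sum to zero when weighted by $(-1)^{e^Tv}$.

\begin{lemma}\label{lem:rigid}
Let $\theta\in\Theta$ have $d_3>0$, and exclude the case $d_1=d_2=h>0$. If a quadratic $p$ is a constant multiple of $g_\theta$ on each of the five edges in \eqref{eq:edges}, then $p$ is a multiple of $g_\theta$.
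\end{lemma}

\begin{proof}
Comparing coefficients of $x_3^2$ shows that the three edges parallel to $e_3$ have the same multiplier $\lambda$. Then $r=p-\lambda g_\theta$ vanishes on these edges, and in particular at $e_1$ and $e_2$. For $i=1,2$ we have $r(te_i)=\lambda_i(d_it-h)^2$ for some $\lambda_i$, with $\lambda_i(d_i-h)^2=0$. By hypothesis $h=0$ or some $d_i>h$, and either possibility gives $r(0)=0$. A multiple of a square that vanishes at both $t=0$ and $t=1$ is zero, so $r$ vanishes on all five edges. Hence $r$ has no square terms and vanishes at seven vertices, and therefore $r=0$.
\end{proof}

\begin{lemma}\label{lem:face}
For $\theta$ in the interior of $\Theta$, the face of $\QPB_3$ on which $\hat g_\theta=0$ is a simplex of dimension 4. Up to scaling, no other valid inequality is tight on this face.
\end{lemma}

\begin{proof}
By \eqref{eq:cert}, a zero of $g_\theta$ has $x_1x_2\in\{0,1\}$ and $(1-x_1)(1-x_2)x_3=0$, so it lies on one of the five edges. Hence $Z(g_\theta)$ consists of five points. Evaluating $x_1x_2$, $x_1x_3$, $x_2x_3$, $x_1$, $x_2$ at them, in this order, gives a nonsingular triangular system, so their lifts are affinely independent. Any $p\in\Ncal$ that vanishes at the five points has a double root on each edge, and Lemma~\ref{lem:rigid} applies.
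\end{proof}

\section{Completeness of the inequalities}\label{sec:complete}

We now prove that nothing is missing. The essential step is to classify the quadratics whose zeros are not explained by one of the standard constraints.

\begin{lemma}\label{lem:zeros}
Let $q\in\Ncal$ be nonzero and let $Z=Z(q)$. Assume that
\begin{itemize}
\item[{\rm(A)}] no nonzero affine function vanishes on $Z$;
\item[{\rm(B)}] $Z$ is not contained in the union of two facets of $\Bx_3$;
\item[{\rm(C)}] no TRI function vanishes on $Z$.
\end{itemize}
Then, after a symmetry, $q=g_\theta$ for some $\theta$ in the interior of $\Theta$.
\end{lemma}

\begin{proof}
The assumptions are invariant under symmetries. Let $x^TQx$ be the quadratic part of $q$. Throughout, a zero means a point of $Z$.

\medskip\noindent
\emph{Step 1: every zero has at most one fractional coordinate.}
Otherwise, after a symmetry, some zero lies in the interior of the cube or in the relative interior of the facet $x_3=0$. A local minimizer of a quadratic on an affine space is a global minimizer, so in both cases $q\ge0$ on the entire plane $x_3=0$. By (A) there is a zero $v$ with $v_3>0$. Since $v$ minimizes $q$ on the cube, the affine function
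\[
\ell(x)=\nabla q(v)^T(x-v)/v_3
\]
is nonnegative on the cube. The quadratic $r=q-x_3\ell$ has $r(v)=0$ and $\nabla r(v)=0$, so $r(x)=(x-v)^TR(x-v)$ for some symmetric $R$. Every line through $v$ with direction $d$, $d_3\ne0$, meets the plane $x_3=0$, where $r=q\ge0$. Hence $d^TRd\ge0$ for a dense set of $d$, and $r$ is a sum of squares of affine functions. As $q=r+x_3\ell$, each of these functions vanishes on $Z$, and (A) gives $r=0$. Thus $q=x_3\ell$ with $\ell\ne0$. The zeros of $\ell$ in the cube lie in a facet, which contradicts (B).

Applying (B) to pairs of opposite facets, we obtain for each $i$ a zero whose $i$th coordinate is fractional. It is interior to an edge parallel to $e_i$, and therefore $Q_{ii}\ge0$ for every $i$.

\medskip\noindent
\emph{Step 2: we may assume $Q_{12},Q_{13},Q_{23}>0$.}
If $Q_{12}Q_{13}Q_{23}>0$ this can be arranged by switching. If not, switching makes all three entries nonpositive. Then $q$ is submodular, that is,
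\[
q(u\vee v)+q(u\wedge v)\le q(u)+q(v),
\]
where $\vee$ and $\wedge$ are the componentwise maximum and minimum. So $Z$ is closed under both operations. Take zeros $u$ and $v$ with $u_1$ and $v_2$ fractional. By Step~1, $u_2,v_1\in\{0,1\}$. If $u_2=v_1$, then $u\vee v$ or $u\wedge v$ has two fractional coordinates. Hence $u_2\ne v_1$, and exchanging the indices 1 and 2 if necessary we have $u_2=0$, $v_1=1$. By (B) there is a zero $w$ with $w_1<1$ and $w_2>0$. The first two coordinates of the zero $(w\vee u)\wedge v$ are $\max\{w_1,u_1\}$ and $\min\{w_2,v_2\}$. Both are fractional, contradicting Step~1.

\medskip\noindent
\emph{Step 3: locating five zeros.}
If $u$ and $v$ are zeros then $q$ has the value $-\frac14(v-u)^TQ(v-u)$ at their midpoint, so $(v-u)^TQ(v-u)\le0$. In view of the signs of the entries of $Q$,
\begin{equation}\label{eq:anti}
\parbox{0.82\textwidth}{distinct zeros $u\le v$ differ in exactly one coordinate $i$, and $Q_{ii}=0$.}
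\end{equation}
By (C) there is a zero $p$ with $\tau(p)>0$, so the coordinates of $p$ are all positive or all less than one. Switching all three variables does not change $Q$, so we may assume that they are all positive. The point $e$ is not a zero, since otherwise \eqref{eq:anti} would place $Z$ in the facets $x_1=1$ and $x_2=1$. By Step~1, after a permutation $p=(1,1,t_3)$ with $t_3$ fractional. Moreover $Q_{33}>0$, as otherwise $q$ would vanish on the whole edge through $p$, including $e$. By \eqref{eq:anti}, comparable zeros therefore have the same third coordinate.

Every point of the facet $x_3=0$ lies below $p$, so this facet contains no zero. Take zeros $u$ and $v$ with $u_1$ and $v_2$ fractional. Then $u_3=v_3=1$. A point $(0,0,t)$ with $t<1$ lies below $u$, so it is not a zero. Consequently every zero with $x_3<1$ has the form $(1,0,t)$, $(0,1,t)$ or $(1,1,t)$ with $t$ fractional.

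By (B) there is a zero outside the facets $x_2=1$ and $x_3=1$, which must be $(1,0,t_1)$ with $t_1$ fractional. In the same way there is a zero $(0,1,t_2)$ with $t_2$ fractional. The vertex $(1,0,1)$ lies above $(1,0,t_1)$ and is not a zero. Neither is $(0,0,1)$. If it were, \eqref{eq:anti} would give $u=(u_1,0,1)$ and $Q_{11}=0$, and $q$ would vanish on the whole edge through $u$, including $(1,0,1)$.

Again by (B), there is a zero $w$ with $w_1<1$ and $w_2<1$. We have shown that $w_3=1$ and $w\ne(0,0,1)$. Exchanging the indices 1 and 2 if necessary, $w=(a,0,1)$ with $a$ fractional. A zero with fractional second coordinate is $(0,b,1)$ or $(1,b,1)$, and the latter is excluded by \eqref{eq:anti} because it exceeds $w$ in two coordinates. After switching $x_3$ we have found the zeros
\[
(a,0,0),\quad(0,b,0),\quad(1,0,c_1),\quad(0,1,c_2),\quad(1,1,c_3),
\]
with $a,b,c_1,c_2,c_3$ fractional.

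\medskip\noindent
\emph{Step 4: identifying $q$.}
Let $d_i=\sqrt{Q_{ii}}$, so $d_3>0$. On each of the five edges, $q$ has a double root at the zero found above. Comparing values at the shared vertices $0$, $e_1$ and $e_2$ gives
\[
h:=d_1a=d_2b,\qquad d_1-h=d_3c_1,\qquad d_2-h=d_3c_2 .
\]
Hence $0<h<\min\{d_1,d_2\}$ and $D>0$, and $q=L^2$ on the first four edges. The quadratic $q-L^2$ has no square terms and vanishes at $0$, $e_1$, $e_2$, $e_1+e_3$ and $e_2+e_3$. It follows that
\[
q=L^2+\mu\,x_3(1-x_1-x_2)+\nu\,x_1x_2
\]
for some $\mu$ and $\nu$. Put $k=d_3c_3-D$. On the fifth edge,
\[
(d_3t-D)^2-\mu t+\nu=(d_3t-D-k)^2,
\]
so $\mu=2kd_3$ and $\nu=(D+k)^2-D^2=k(2D+k)$. Since $q(a/2,b/2,0)=\nu ab/4$, we have $\nu\ge0$. As $D$ and $D+k$ are positive, this gives $k\ge0$. If $k=0$ then $q=L^2$, contrary to (A). Finally $D+k=d_3c_3<d_3$. Thus $q=g_\theta$ with $\theta$ in the interior of $\Theta$.
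\end{proof}

\begin{theorem}\label{thm:main}
A point $(x,X)$ lies in $\QPB_3$ if and only if it satisfies the PSD, RLT, TRI and PTRI constraints. The statement remains true if the PTRI constraints are imposed only for $\theta\in\Theta$.
\end{theorem}

\begin{proof}
All of the constraints are valid. Call a nonzero quadratic a \emph{generator} if it is the square of an affine function, an RLT function, a TRI function, or the image of some $g_\theta$, $\theta\in\Theta$, under a symmetry. By Lemma~\ref{lem:zeros}, for every nonzero $q\in\Ncal$ some generator vanishes on $Z(q)$.

Suppose that $y=(x,X)$ has $\hat p(y)\ge0$ for all generators $p$, but $y\notin\QPB_3$. Let $y^0\in\QPB_3$ consist of the moments of the uniform distribution on the cube, so that $\hat p(y^0)>0$ for all generators. The segment from $y^0$ to $y$ leaves $\QPB_3$ at a boundary point $y^*\ne y$, and $\hat p(y^*)>0$ for all generators. A supporting hyperplane at $y^*$ gives a nonzero $q\in\Ncal$ with $\hat q(y^*)=0$. Then $y^*$ is a convex combination of points $(u,uu^T)$ with $u\in Z(q)$. A generator $p$ that vanishes on $Z(q)$ has $\hat p(y^*)=0$, a contradiction.
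\end{proof}

The parameters can be eliminated from this description. It follows from \cite{CHL} that a symmetric matrix is copositive if and only if it has no principal submatrix $B$ with $\det B<0$ and $\adj B\ge0$ componentwise. Applying this test to the 24 matrices $H$ describes $\QPB_3$ by finitely many sign conditions on explicit polynomials in $(x,X)$ of degree at most five. Separation is also simple. If $Y(x,X)\succeq0$, the PTRI inequalities with $k=0$ hold, and $\hat g_\theta$ is convex in $(h,d_1,d_2,d_3)$ for $k=1$. A violated inequality, if there is one, is therefore found by 24 convex quadratic programs in four nonnegative variables.

We next determine which of the inequalities are not sums of others. The result shows in particular that all ETRI1, ETRI2 and ETRI3 inequalities are extreme, although they do not define facets.

\begin{theorem}\label{thm:rays}
The extreme rays of $\Ncal$ are spanned by exactly the following quadratics:
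\begin{itemize}
\item the squares of nonzero affine functions that vanish on a two-dimensional subset of $\Bx_3$;
\item the 15 RLT functions and the 4 TRI functions;
\item the functions $g_\theta$ with $\theta\in\Theta$ and $k>0$, except those with $d_1=d_2=h>0$, and their images under symmetries.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $g_\theta\ne0$ for $\theta\ne0$. The generators with integral one over the cube thus form a compact set, and the convex cone that they span is closed. By Theorem~\ref{thm:main} and duality this cone is $\Ncal$, so every extreme ray is spanned by a generator.

We first discard the generators that are not listed. If an affine function $\ell$ does not vanish on a two-dimensional subset of the cube, then $\ell$ or $-\ell$ is a positive combination of at least two distinct facet functions. A positive multiple of an RLT function can then be subtracted from $\ell^2$, so $\ell^2$ is not extreme. If $k=0$ then $g_\theta$ is a square. If $d_1=d_2=h>0$ and $k>0$, put $\kappa=h+k$ and $s=1-x_1-x_2$. Then
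\[
g_\theta=\frac{h^2}{\kappa^2}\,(\kappa s+d_3x_3)^2+\Big(1-\frac{h^2}{\kappa^2}\Big)\,g_{(0,0,0,d_3,\kappa)},
\]
and the two terms are not proportional because only the second vanishes at the origin.

Now let $q$ be in the list and let $p$ be a quadratic with $0\le p\le q$ on the cube. We must show that $p$ is a multiple of $q$. If $q=\ell^2$, then $p=\ell\ell'$ with $\ell'$ affine and $|\ell'|\le|\ell|$ on the cube, so $\ell'$ is a multiple of $\ell$. If $q$ is an RLT function, both of its factors divide $p$. If $q=\tau$, then $p$ vanishes on the six edges that avoid $0$ and $e$. It has no square terms, the alternating sum over the vertices gives $p(0)=p(e)$, and so $p=p(0)\tau$. If $q=g_\theta$, then on each edge in \eqref{eq:edges} $p$ lies between zero and a square that has a root on the edge, so $p$ is a multiple of that square. Since $d_3\ge k>0$, Lemma~\ref{lem:rigid} completes the proof.
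\end{proof}

\section{Conic representation}\label{sec:conic}

In this section we use \eqref{eq:cert} to impose all PTRI inequalities at once. As in \cite{AP}, a variable $z$ stands for $x_1x_2x_3$. We add variables $U_{ij}$ for $x_i^2x_j$, $i\ne j$, and $V_{ij}$ for $x_i^2x_j^2$, $i<j$, which makes ten additional variables in all. With $\{i,j,m\}=\{1,2,3\}$, the linear constraints are
\begin{gather}
\begin{gathered}
0\le z\le X_{ij},\qquad X_{ij}+X_{im}\le x_i+z,\\
x_1+x_2+x_3+z\le X_{12}+X_{13}+X_{23}+1,
\end{gathered}\label{eq:tri}\\
0\le X_{ij}-U_{ij}\le x_i-X_{ii}\qquad(i\ne j),\label{eq:U}\\
V_{ij}\le U_{ji},\qquad V_{ij}\le U_{ji}+x_i-X_{ii}-2(X_{ij}-U_{ij})\qquad(i<j).\label{eq:V}
\end{gather}
The conic constraints are
\begin{equation}\label{eq:lmi}
\begin{pmatrix}
1&x_i&x_j&x_m&X_{ij}\\
x_i&X_{ii}&X_{ij}&X_{im}&U_{ij}\\
x_j&X_{ij}&X_{jj}&X_{jm}&U_{ji}\\
x_m&X_{im}&X_{jm}&X_{mm}&z\\
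X_{ij}&U_{ij}&U_{ji}&z&V_{ij}
\end{pmatrix}\succeq0\qquad(i<j).
\end{equation}

\begin{theorem}\label{thm:sdp}
$\QPB_3$ is the projection onto $(x,X)$ of the set defined by the 26 linear inequalities \eqref{eq:tri}--\eqref{eq:V} and the three PSD constraints \eqref{eq:lmi}.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the linear functional with $\Lambda(1)=1$ that maps each monomial to the variable standing for it, and let $\ell_i$ range over $\{x_i,1-x_i\}$. The four groups of constraints say that $\Lambda$ is nonnegative on, respectively,
\[
\ell_1\ell_2\ell_3,\qquad x_i(1-x_i)\ell_j\ \ (i\ne j),\qquad x_i(1-x_i)\ell_j^2\ \ (i<j),
\]
and the squares of linear combinations of $1,x_1,x_2,x_3,x_ix_j$. These polynomials are nonnegative on the cube, so the projection contains $\QPB_3$.

Conversely, \eqref{eq:lmi} implies the PSD constraint. Each TRI function and each off-diagonal RLT function is a sum of two products $\ell_1\ell_2\ell_3$, and \eqref{eq:U} gives $X_{ii}\le x_i$. Each of the four groups of polynomials is invariant under switching. Hence \eqref{eq:cert}, with the indices $(1,2,3)$ replaced by $(i,j,m)$ for $i<j$, gives all 24 families of PTRI inequalities. Now apply Theorem~\ref{thm:main}.
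\end{proof}

Some additional variable is unavoidable in a representation of this kind. Recall that a \emph{spectrahedron} is the solution set of a linear matrix inequality, and that all faces of a spectrahedron are exposed \cite{RG}.

\begin{lemma}
$\QPB_3$ has a face that is not exposed, so it is not a spectrahedron.
\end{lemma}

\begin{proof}
Let $\theta=(1,2,2,5,0)$, so that $g_\theta=L^2$, and let $\Pi=Z(L^2)$. The lifts of the points of the polygon $\Pi$ span a face $F$ of $\QPB_3$. The quadratic $p=5x_3(1-x_1-x_2)+3x_1x_2$ satisfies
\[
p=-x_1x_2L+5x_3(1-x_1)(1-x_2)+2x_1x_2(2-x_1-x_2).
\]
So $p\ge0$ on $\Pi$, with equality exactly at the five points where $\Pi$ meets the edges in \eqref{eq:edges}. Their lifts span a proper face $F'$ of $F$, which is also a face of $\QPB_3$. Each of the five points is interior to its edge. By Lemma~\ref{lem:rigid}, any $q\in\Ncal$ vanishing at them is a multiple of $L^2$, and then $\hat q=0$ on all of $F$. Hence $F'$ is not exposed.
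\end{proof}

We now compare Theorem~\ref{thm:sdp} with the earlier conic relaxations. The relaxation of \cite{AP} consists of the PSD and RLT constraints, \eqref{eq:tri}, and the images under symmetries of
\begin{equation}\label{eq:soc}
z^2\le X_{11}X_{23},\qquad (X_{12}+z)^2\le X_{11}(X_{22}+3X_{23}).
\end{equation}
For $n=3$, the constraints of \cite{Kh} are linearizations of
\begin{equation}\label{eq:kh}
\omega\,\ell^2\ge0,
\end{equation}
where $\omega$ is a product of facet functions in distinct variables and $\ell$ is any affine function of the remaining variables.

\begin{lemma}\label{lem:gap}
Let $\theta=(1,2,2,5,1)$. The minimum of $g_\theta$ on $\Bx_3$ is $0$, but there is a point with $\hat g_\theta=-1/114$ that satisfies all of the constraints of \cite{AP} and \cite{Kh}.
\end{lemma}

\begin{proof}
The zeros of $g_\theta$ are $u^1=(\frac12,0,0)$, $u^2=(0,\frac12,0)$, $u^3=(1,0,\frac15)$, $u^4=(0,1,\frac15)$ and $u^5=(1,1,\frac45)$. Assign values to all monomials using
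\[
\Lambda(p)=\frac1{114}\Big(23\sum_{j=1}^5p(u^j)-p(0)\Big).
\]
Then $\Lambda(1)=1$ and $\Lambda(g_\theta)=-1/114$. Clearly $\Lambda(p)\ge0$ if $p$ is nonnegative on the cube and $p(0)=0$, which covers $X_{ii}\le x_i$.

Consider $p=\omega\ell^2$ as in \eqref{eq:kh}. We may assume that all factors of $\omega$ have the form $1-x_i$. If $1-x_i$ is a factor for $i=1$ or $i=2$, then $p(u^i)=p(0)/2$, so $\Lambda(p)\ge0$. Otherwise $\omega\ge1-x_3$ on the cube. For every affine $\ell$,
\[
\ell(0)=2\ell(u^1)+2\ell(u^2)-2\ell(u^3)-2\ell(u^4)+\ell(u^5),
\]
and the Cauchy--Schwarz inequality gives $\ell(0)^2\le23\sum_j(1-u^j_3)\ell(u^j)^2$. Again $\Lambda(p)\ge0$. This proves \eqref{eq:kh}, and with it the PSD constraint, the remaining RLT constraints and \eqref{eq:tri}.

Finally, for all real $s$ and $t$,
\begin{align*}
&s^2x_1^2-2st\,x_1x_2x_3+t^2x_2x_3\\
&\qquad=x_2x_3(sx_1-t)^2+(1-x_2)(sx_1)^2+x_2(1-x_3)(sx_1)^2,\\
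&s^2x_1^2-2st\,x_1x_2(1+x_3)+t^2(x_2^2+3x_2x_3)\\
&\qquad=(1-x_3)(sx_1-tx_2)^2+x_3(sx_1-2tx_2)^2+3t^2x_2(1-x_2)x_3 .
\end{align*}
After any symmetry, each term on the right either has the form \eqref{eq:kh} or is nonnegative on the cube and zero at the origin. So $\Lambda$ is nonnegative on the left-hand sides for all $s$ and $t$, which yields \eqref{eq:soc} and its images.
\end{proof}

\section{Problems with $n>3$}\label{sec:large}

For larger $n$, the system in Theorem~\ref{thm:sdp} can be imposed on any triple of indices. It needs one variable per triple, as in \cite{AP}, and three variables per pair, and it implies every valid inequality supported on the triple. It is natural to ask whether some larger system represents $\QPB_4$. We show that none does.

A \emph{spectrahedral shadow} is an affine image of a spectrahedron, that is, the projection of the feasible set of a finite semidefinite program. Consider the tridiagonal quadratic
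\[
f=(1+x_1-x_2)^2+(1-x_3+x_4)^2+2x_2x_3-1,
\]
whose matrix appears in the work of Shaked-Monderer \cite{SM} on sparse copositive matrices. It is nonnegative on $\Rbb^4_+$, as one sees by using the first of the expressions
\begin{align*}
f&=(1+x_1-x_2)^2+(x_4-x_3)^2+2(x_4-x_3)+2x_2x_3\\
 &=(1+x_1-x_2-x_3+x_4)^2+2x_1(x_3-x_4)+2x_2x_4
\end{align*}
when $x_4\ge x_3$ and the second otherwise. So $f_\delta(x)=f(\delta_1x_1,\ldots,\delta_4x_4)$ gives a valid inequality for $\QPB_n$, $n\ge4$, for every $\delta>0$.

Our argument follows the strategy of Scheiderer \cite{Sch} and of \cite{BKT}, where a semidefinite representation is converted into sums of squares over a real closed field. The next lemma plays the role that the Horn matrix has in \cite{BKT}. A \emph{Puiseux polynomial} is a finite real combination of monomials with rational, possibly negative, exponents.

\begin{lemma}\label{lem:puiseux}
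The function $f$ is not a sum of squares of Puiseux polynomials.
\end{lemma}

\begin{proof}
Suppose that it is. Homogenizing with a variable $x_0$ gives
\[
F=(x_0+x_1-x_2)^2+(x_0-x_3+x_4)^2+2x_2x_3-x_0^2=\sum_jp_j^2,
\]
where every monomial of every $p_j$ has total degree one. No exponent is negative, because the terms with the lowest power of a given variable cannot cancel in a sum of squares. We may therefore set variables equal to zero.

For $x_3=x_4=0$ we have $F=(x_0+x_1-x_2)^2$. Substitute $x_i=y_i^N$, where $N$ is a common denominator of the exponents. Each restricted $p_j$ becomes a form of degree $N$ that vanishes at infinitely many points of the irreducible projective curve $y_0^N+y_1^N=y_2^N$. By B\'ezout's theorem this restriction equals $c_j(x_0+x_1-x_2)$, where $c_j$ is the coefficient of $x_0$ in $p_j$, and $\sum_jc_j^2=1$. For the same reason $p_j=c_j(x_0-x_3+x_4)$ when $x_1=x_2=0$.

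Now set $x_0=x_3=0$. Then $F=(x_1-x_2)^2+x_4^2$, and
\[
p_j=c_j(x_1-x_2)+c_jx_4+\sum_{0<a<1}x_4^a\,\varphi_{j,a}(x_1,x_2)
\]
for Puiseux polynomials $\varphi_{j,a}$. At $x_1=x_2=1$ we have $\sum_jp_j^2=x_4^2$, and considering the lowest power of $x_4$ shows that every $\varphi_{j,a}(1,1)=0$. Comparing coefficients of $x_4$ in $F=\sum_jp_j^2$ gives
\[
2(x_1-x_2)+\sum_j\sum_{0<a<1}\varphi_{j,a}\,\varphi_{j,1-a}=0 .
\]
Differentiating with respect to $x_1$ at $(1,1)$ yields $2=0$.
\end{proof}

\begin{theorem}\label{thm:nosdp}
Let $n\ge4$ and let $S$ be a spectrahedral shadow containing $\QPB_n$. Then $\hat f_\delta$ is negative somewhere on $S$ for some $\delta>0$. Consequently $\QPB_n$ is a spectrahedral shadow if and only if $n\le3$.
\end{theorem}

\begin{proof}
Suppose that $\hat f_\delta\ge0$ on $S$ for all $\delta>0$. Write $S=\{\pi(w):A(w)\succeq0\}$ with $\pi$ and $A$ affine. By restricting $w$ to the affine hull of the feasible set and removing the common kernel of the matrices $A(w)$, we may assume that $A(w)\succ0$ for some $w$. Semidefinite duality then gives, for each $\delta$, a real matrix $B_\delta\succeq0$ and a real $b_\delta\ge0$ with
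\begin{equation}\label{eq:dual}
\hat f_\delta(\pi(w))=B_\delta\bullet A(w)+b_\delta\qquad\mbox{identically in }w.
\end{equation}

Fix positive reals $\rho_1,\ldots,\rho_4$ that are linearly independent over $\mathbb Q$, and let $\Gamma$ be their rational span. Let $K$ be the field of Hahn series $\sum_{\gamma\in\Gamma}a_\gamma t^\gamma$, with real coefficients and well-ordered support, ordered by the sign of the lowest term. Since $\Gamma$ is divisible, $K$ is real closed. The point $\xi=(t^{\rho_1},\ldots,t^{\rho_4},0,\ldots,0)$ lies in the unit box of $K^n$. As $S\supseteq\QPB_n$, the Tarski--Seidenberg transfer principle provides a vector $w$ and a matrix $C$ over $K$ with $\pi(w)=(\xi,\xi\xi^T)$ and $A(w)=CC^T$. Let $\Ucal\subset K$ be the real span of $1$ and the entries of $C$. By \eqref{eq:dual}, every $f_\delta(\xi)$ is a sum of squares of elements of the finite-dimensional space $\Ucal$.

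By Gaussian elimination, $\Ucal$ has a basis $u_1,\ldots,u_r$ in which $u_i$ has lowest term $t^{\gamma_i}$ and the $\gamma_i$ are distinct. For real $\lambda>0$, let $\sigma_\lambda$ be the automorphism of $K$ that multiplies the coefficient of $t^\gamma$ by $\lambda^\gamma$. Taking $\delta_i=\lambda^{-\rho_i}$ gives $\sigma_\lambda(f_\delta(\xi))=f(\xi)$. Hence there is a real matrix $G^\lambda\succeq0$ such that
\begin{equation}\label{eq:gram}
f(\xi)=\sum_{i,j}G^\lambda_{ij}\,\lambda^{-\gamma_i-\gamma_j}\sigma_\lambda(u_iu_j).
\end{equation}
The lowest term of $u_iu_j$ is $t^{\gamma_i+\gamma_j}$, so $\lambda^{-\gamma_i-\gamma_j}\sigma_\lambda(u_iu_j)$ converges coefficientwise to $t^{\gamma_i+\gamma_j}$ as $\lambda\to0$.

The matrices $G^\lambda$ remain bounded as $\lambda\to0$. Otherwise, dividing \eqref{eq:gram} by $\tr G^\lambda$ and passing to a subsequence would give a nonzero $G\succeq0$ with $\sum_{i,j} G_{ij}t^{\gamma_i+\gamma_j}=0$. This is impossible, since the sum is a nonempty sum of squares of nonzero elements of $K$. A convergent subsequence therefore gives
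\[
f(\xi)=\sum_{i,j}G_{ij}t^{\gamma_i}t^{\gamma_j},\qquad G\succeq0 .
\]
Because the $\rho_i$ are independent over $\mathbb Q$, the powers $t^\gamma$, $\gamma\in\Gamma$, correspond bijectively to the monomials in $\xi_1,\ldots,\xi_4$ with rational exponents. So $f$ is a sum of squares of Puiseux polynomials, contradicting Lemma~\ref{lem:puiseux}.

The last claim follows by taking $S=\QPB_n$ for $n\ge4$, and from \cite{AB} or Theorem~\ref{thm:sdp} for $n\le3$.
\end{proof}

After switching $x_3$ and $x_4$, every $f_\delta$ is submodular. Theorem~\ref{thm:nosdp} thus extends the qualitative conclusion of \cite{ZW} from finitely many linear cuts to arbitrary finite semidefinite extended formulations.

The theorem also applies to the sparse hulls of \cite{Kh}, which keep only the entries $X_{ij}$ on the edges of a graph and relax $X_{ii}=x_i^2$ to $X_{ii}\ge x_i^2$ at the nodes with a ``plus loop.'' It is shown there that the hull is a spectrahedral shadow if each connected component of the subgraph on these nodes has at most three nodes. Since $f_\delta$ is tridiagonal with positive diagonal, the hull is not a spectrahedral shadow if that subgraph contains a path on four nodes. The only components covered by neither result are stars with three or more leaves, and we do not settle that case.

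\end{document}
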